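\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mat}[2]{\langle #1,#2\rangle}
\newcommand{\prova}{\noindent{\it Proof. }}
\newcommand{\EP}{\hfill\rule{2mm}{2mm}\vspace{0.2cm}}

\begin{document}

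\title{\bf Optimality of the Bryuno condition for the\\
reducibility of skew-product flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study analytic one-parameter families of flows on $\TTT^{d}\times{\rm SL}(2,\RRR)$ close to constant coefficients. For Bryuno frequency vectors, in any dimension, we prove reducibility for all parameters outside a set of Hausdorff dimension zero. For $d\ge3$ we prove that the Bryuno condition is optimal as a bound on the small divisors: any sufficiently regular bound which admits a non-Bryuno vector also admits a vector for which reducibility fails for most parameters. In particular subexponential small divisors, which suffice for $d=2$, do not suffice for $d\ge3$. We show that they still give bounded solutions, and that they give reducibility under an additional condition weaker than Bryuno's.
\end{abstract}

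\section{Introduction}\label{sec:1}

This paper concerns the equation
\begin{equation}
\dot x=\left(\la A+\eps f(\om t)\right)x . \label{eq:1.1}
\end{equation}
Here $A\in\mathfrak{sl}(2,\RRR)$ is constant with non-zero imaginary eigenvalues, $f\colon\TTT^{d}\to\mathfrak{sl}(2,\RRR)$ is analytic, $\TTT=\RRR/2\pi\ZZZ$, $d\ge2$, and $\om\in\RRR^{d}$ has rationally independent components. The system is \textit{reducible} if a substitution $x=B(\om t)y$ makes its coefficients constant, where $B$ is analytic on $\RRR^{d}/4\pi\ZZZ^{d}$ with values in ${\rm SL}(2,\RRR)$.

Let $|\cdot|$ be the Euclidean norm, and let $\al(K)$ be the minimum of $1$ and of the numbers $|\om\cdot\nu|$ with $\nu\in\ZZZ^{d}$, $0<|\nu|\le K$. One calls $\om$ a \textit{Bryuno vector} if
\begin{equation}
\sum_{n\ge0}2^{-n}\log\frac1{\al(2^{n})}<\infty . \label{eq:1.2}
\end{equation}
This implies the subexponential condition
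\begin{equation}
\log\frac1{\al(K)}=o(K). \label{eq:1.3}
\end{equation}

For the Schr\"odinger equation with Diophantine $\om$, reducibility on a large set of parameters is due to Dinaburg and Sinai \cite{DS}, and almost everywhere to Eliasson \cite{E}. Weaker arithmetic conditions appear in \cite{R,MP}. Gentile \cite{G} treated (\ref{eq:1.1}) for all Bryuno vectors. He proved that for small $\eps$ the non-reducible values of $\la$ in a bounded interval have measure $O(|\eps|^{\sigma})$, for some $\sigma>0$. Later works under conditions of Bryuno type give almost reducibility \cite{CC}, or give reducibility under an arithmetic condition on the rotation number, on which the admissible size of $\eps$ depends \cite{CM,BCL}.

Bounemoura, Chavaudret and Liang \cite{BCL} showed that (\ref{eq:1.3}) is necessary, and left open whether (\ref{eq:1.2}) is optimal. For $d=2$ it is not. By the work of Avila, Fayad and Krikorian \cite{AFK} and of Hou and You \cite{HY}, for any $\om\in\RRR^{2}$ the system is analytically conjugate to rotations for many $\la$, and (\ref{eq:1.3}) then yields reducibility. For cocycles with more frequencies, Hou, Wang and Zhou \cite{HWZ} obtained smooth conjugation to rotations for non-Bryuno vectors of special forms. They also report a counterexample of Avila and Jitomirskaya, whose frequencies are far from satisfying (\ref{eq:1.3}). The related problem of linearisation on higher-dimensional tori is discussed in \cite{CLGMM}, and a condition weaker than Bryuno's is proposed for it in \cite{AC}.

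Our first result reduces the exceptional set of \cite{G} to one of dimension zero.

\begin{theorem}\label{thm:1}
Let $\om$ be a Bryuno vector. There is $\eps_{0}>0$ such that for $|\eps|<\eps_{0}$ the set of $\la\in\RRR$ for which (\ref{eq:1.1}) is not reducible has Hausdorff dimension zero. More precisely, it has zero Hausdorff measure for the gauge $x\mapsto|\log x|^{-s}$, for every $s>d-1$.
\end{theorem}

The main result is that the hypothesis cannot be replaced by a weaker bound on $\al$. Call $\Psi(x)=e^{x\,b(x)}$, $x\ge1$, an \textit{approximation function} if $\Psi$ is non-decreasing, $b$ is non-increasing and tends to $0$, and $b(x)\ge(\log x)^{-1/3}$ for large $x$. Set
\[
\DD_{d}(\Psi)=\Big\{\om\in\RRR^{d}:\ \inf_{\nu\ne0}\Psi(|\nu|)\,|\om\cdot\nu|>0\Big\}.
\]
The union of these classes is the set of all vectors satisfying (\ref{eq:1.3}), as one sees by taking concave majorants. The lower bound on $b$ is a mild restriction, because for $b(x)=(\log x)^{-1/3}$ the class contains only Bryuno vectors (cf. Lemma \ref{lem:6}).

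\begin{theorem}\label{thm:2}
Let $d\ge3$, and suppose that $\DD_{d}(\Psi)$ contains a vector which is not Bryuno. Then there are $\om\in\DD_{d}(\Psi)$, an entire function $f$ and a sequence $\eps_{J}\to0$ with the following property. For every bounded interval $I$, the set of $\la\in I$ such that, for $\eps=\eps_{J}$, all solutions of (\ref{eq:1.1}) are bounded and no non-zero solution is almost periodic, has measure tending to $\meas I$ as $J\to\infty$. For these $\la$ the system is not reducible, even by a continuous $B$.
\end{theorem}

So for $d\ge3$ the conclusion of \cite{G} holds throughout $\DD_{d}(\Psi)$ if and only if $\DD_{d}(\Psi)$ consists of Bryuno vectors. In particular the necessary condition (\ref{eq:1.3}) is not sufficient.

The last result describes what remains true beyond (\ref{eq:1.2}). For $s\ge1$ define
\[
\Gamma(s)=\min_{T\ge1}\,\max\{T,\ s\dist(T\om,\ZZZ^{d})\},
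\]
and consider the condition
\begin{equation}
\sum_{n\ge0}2^{-n}\log\Gamma\big(1/\al(2^{n})\big)<\infty . \label{eq:1.4}
\end{equation}
It follows from (\ref{eq:1.2}), and it always holds if $d=2$. In every dimension there are non-Bryuno vectors satisfying (\ref{eq:1.3}) and (\ref{eq:1.4}); see Lemma \ref{lem:5}.

\begin{theorem}\label{thm:3}
Let $I$ be a bounded interval. In each of the following cases there is $\sigma>0$ such that, for small $\eps$, the conclusion holds for all $\la\in I$ outside a set of measure $O(|\eps|^{\sigma})$.

\noindent{\rm(a)} If $\log(1/\al(K))=O(K^{p})$ for some $p$, all solutions of (\ref{eq:1.1}) are bounded.

\noindent{\rm(b)} If (\ref{eq:1.3}) and (\ref{eq:1.4}) hold, then (\ref{eq:1.1}) is reducible to an elliptic constant.
\end{theorem}

The paper is arranged as follows. Section \ref{sec:2} collects the common tools. Theorem \ref{thm:1} is proved in Section \ref{sec:3} and Theorem \ref{thm:3} in Section \ref{sec:4}. In Section \ref{sec:5} we construct the vector $\om$ and a random perturbation $f$ for Theorem \ref{thm:2}. In Section \ref{sec:6} we show that the usual loss of analyticity really occurs at each resonance of $\om$. The mechanism is this. A resonance $k$ leaves a slowly varying diagonal term in the normal form. For $d\ge3$ the resonant values of the rotation number are closely spaced, and the diagonal term reaches one of them at a complex point well inside the strip of analyticity. This acts like a pole, whose Fourier coefficients feed the next resonance. In Section \ref{sec:7} we add up the losses and conclude.

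Two comments are in order. The first concerns methods. Resonant KAM steps go back to \cite{MP,E}, and they were performed on a non-shrinking strip, for Diophantine $\om$, in \cite{C}. The removal of all non-resonant terms by one fixed point argument is taken from \cite{HY}. The idea of paying for a large diagonal conjugation with a much smaller off-diagonal term comes from \cite{AFK,HY,KWYZ}, and that of averaging along periodic approximations from \cite{L}. Lemma \ref{lem:3} is a quantitative form of a known argument, used for instance in \cite{HWZ}.

The second concerns what is not proved. For $d\ge3$, Theorems \ref{thm:2} and \ref{thm:3} place the set of vectors for which the conclusion of \cite{G} holds strictly between the sets defined by (\ref{eq:1.2}) and (\ref{eq:1.3}). We do not characterise this set vector by vector, and we do not claim that (\ref{eq:1.4}) is necessary.

\section{Preliminary considerations}\label{sec:2}

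After a constant change of coordinates and a rescaling of $\la$ (cf. \cite{G}), the coefficients of (\ref{eq:1.1}) take values in $\mathfrak{su}(1,1)$ and $A=\mat10$, where
\[
\mat aw:=\begin{pmatrix} ia & w\\ \bar w&-ia\end{pmatrix},\qquad a\in\RRR,\quad w\in\CCC .
\]
Real solutions correspond to vectors $(x,\bar x)$, and along them
\begin{equation}
\frac{d}{dt}\arg x=a+\Im(w\bar x/x),\qquad \Big|\frac d{dt}\log|x|\Big|\le|w| . \label{eq:2.1}
\end{equation}
Write $\partial_{\om}=\om\cdot\partial_{\theta}$. We say that $B\colon\TTT^{d}\to{\rm SU}(1,1)$ takes $S$ to $B^{-1}SB-B^{-1}\partial_{\om}B$. For $u$ real and $|z|<1$ set
\[
R(u)=\begin{pmatrix}e^{iu}&0\\0&e^{-iu}\end{pmatrix},\qquad
Z(z)=\frac1{\sqrt{1-|z|^{2}}}\begin{pmatrix}1&z\\ \bar z&1\end{pmatrix}.
\]
Multiplying out, one finds that $R(u)$ takes $\mat aw$ to $\mat{a-\partial_{\om}u}{e^{-2iu}w}$, and that $Z(z)$ takes it to
\begin{equation}
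\mat{a+\Im((w+w^{+})\bar z)}{w^{+}},\qquad
w^{+}=\frac{w+2iaz-\bar wz^{2}-\partial_{\om}z}{1-|z|^{2}} . \label{eq:2.2}
\end{equation}

A \textit{weight} is a seminorm $\mathcal N$ on $\RRR^{d}$. It defines the Banach algebra norm $\|F\|=\sum_{\nu}|F_{\nu}|e^{\mathcal N(\nu)}$, where $F_{\nu}$ are the Fourier coefficients. For matrices we take the largest row sum of the norms of the entries. The norm with weight $h|\nu|$ is written $\|\cdot\|_{h}$, and $\Pi_{N}$ is the projection on the modes $|\nu|\le N$. The letters $C,c$ denote positive constants which do not depend on $\eps$ or on the step of an iteration.

\begin{lemma}\label{lem:1}
Let $\g$ be a real function and $\LL$ a linear operator with $\|\LL^{-1}\|\le\Lambda$ in a weighted norm, where $\Lambda\ge1$. Set $\EE=\LL-\partial_{\om}+2i\g$. If $\|a\|+\|w\|\le1/(10\Lambda)$, the equation
\[
z=\LL^{-1}(w+2iaz-\bar wz^{2})
\]
has a unique solution with $\|z\|\le1/4$, and $\|z\|\le2\Lambda\|w\|$. The map $Z(z)$ takes $\mat{\g+a}w$ to
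\[
\mat{\g+\Phi(a,w)+\Im(w^{+}\bar z)}{w^{+}},\qquad
\Phi(a,w):=a+\Im(w\bar z),\qquad w^{+}=\frac{\EE z}{1-|z|^{2}} .
\]
The quadratic part of $\Phi$ at the origin is $\Im(w\,\overline{\LL^{-1}w})$, and the third derivative of $\Phi$ is bounded by $C\Lambda^{3}$ on the ball of radius $1/(20\Lambda)$.
\end{lemma}

\prova The right-hand side maps the ball $\|z\|\le1/4$ into itself with Lipschitz constant $1/5$. The form of the new system follows from (\ref{eq:2.2}). The same argument applies to the equation and to its conjugate when $a,w,\bar w$ are regarded as independent complex functions. So $\Phi$ has a bounded holomorphic extension, and Cauchy's estimates give the last claim.\EP

We shall mostly take $\g$ equal to a constant $\rho$ and $\LL=\LL_{\rho,N}$, the Fourier multiplier equal to $i(\om\cdot\nu-2\rho)$ for $|\nu|\le N$ and to $i$ for $|\nu|>N$, with $N\ge|\rho|+1$. Then $\EE$ vanishes on the modes $|\nu|\le N$. If the weight is lowered by at least $s|\nu|$, with $0<s\le1$, then
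\begin{equation}
\|\EE z\|_{\rm new}\le Cs^{-1}e^{-sN/2}\|z\|_{\rm old}. \label{eq:2.3}
\end{equation}

The \textit{rotation number} $\varrho(\la)=\lim_{t\to\infty}t^{-1}\arg x(t)$ of (\ref{eq:1.1}) exists, does not depend on the solution, is continuous in $\la$, and is invariant under conjugations homotopic to the identity \cite{JM,H}. By (\ref{eq:2.1}), $|\varrho(\la)-\la|\le C|\eps|$. Below, $|B|$ is the operator norm of the matrix $B$.

\begin{lemma}\label{lem:2}
Let $B$ be homotopic to the identity, with $\sup|B|\le\Lambda$, and let it take $\la A+\eps f$ to $\mat aw$. If $a_{0}$ is the mean of $a$, then for $s\ge0$
\[
\Lambda^{-2}s-\sup|w|\le\pm\big(\varrho(\la\pm s)-a_{0}\big)\le\Lambda^{2}s+\sup|w| .
\]
\end{lemma}

\prova One has $B^{-1}AB=\mat{a'}{w'}$ with $a'\pm|w'|=|B|^{\pm2}$. Insert $\mat aw\pm s\mat{a'}{w'}$ into (\ref{eq:2.1}) and average over time.\EP

\begin{lemma}\label{lem:3}
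Let $I$ be a bounded interval, $\RR\subset\RRR$ a Borel set and $0<\eta\le1$. Suppose that for each $\la\in I$ with $\varrho(\la)\in\RR$ there are maps $B_{n}$, homotopic to the identity and with $\sup|B_{n}|\le1+\eta$, which take the system to $\mat{a_{n}}{w_{n}}$ with $\sup|w_{n}|\to0$. Then for these $\la$ all solutions are bounded, and
\[
\meas\{\la\in I:\varrho(\la)\notin\RR\}\le\meas(\varrho(I)\setminus\RR)+C(\eta+|\eps|).
\]
\end{lemma}

\prova By (\ref{eq:2.1}), $|x(t)|\le(1+\eta)^{2}e^{|t|\sup|w_{n}|}|x(0)|$; let $n\to\infty$. By Lemma \ref{lem:2}, $\varrho$ is Lipschitz with constant $(1+\eta)^{2}$ on $I\cap\varrho^{-1}(\RR)$. It maps this set onto $\varrho(I)\cap\RR$, and $\varrho(I)$ is an interval of length at least $\meas I-C|\eps|$.\EP

\begin{lemma}\label{lem:4}
Let $\nu_{0},\dots,\nu_{d}\in\ZZZ^{d}\setminus\{0\}$ have norms at most $X$. If $|\om\cdot\nu_{0}|\le1$ and $|\om\cdot\nu_{i+1}|\le|\om\cdot\nu_{i}|^{2}$ for all $i<d$, then $|\om\cdot\nu_{0}|\ge1/(dX^{d})$.
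\end{lemma}

\prova By Cramer's rule the vectors satisfy a non-trivial integer relation with coefficients at most $X^{d}$ in modulus. If $i$ is the first index with non-zero coefficient, then $i<d$ and $|\om\cdot\nu_{i}|\le dX^{d}|\om\cdot\nu_{i}|^{2}$.\EP

\section{Reducibility for Bryuno vectors}\label{sec:3}

Here we prove Theorem \ref{thm:1}. Resonant terms are kept in the normal form instead of being rotated away, so that resonant steps cost no additional analyticity.

Let $\|f\|_{h}<\infty$. With $C_{0}$ a large constant, set for $n\ge1$
\[
K_{n}=4^{n},\qquad \al_{n}=\al(4K_{n}),\qquad
\Lambda_{n}=\prod_{i=1}^{n}C_{0}\al_{i}^{-2},\qquad
\sigma_{n}=e^{-K_{n}/n^{2}}\Lambda_{n}^{-2}.
\]
By (\ref{eq:1.2}) the series $\sum K_{n}^{-1}\log(1/\sigma_{n+1})$ converges. Hence, for $n_{0}$ large, the sequence defined by $h_{n_{0}}=h$ and $h_{n+1}=h_{n}-6K_{n}^{-1}\log(1/\sigma_{n+1})$ stays above $h/2$.

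A \textit{normal form} is a function $S=\mat a{we^{i\nu\cdot\theta}}$ with constant $a,w$ and $\nu\in\ZZZ^{d}$. We attach to it $\Delta=a-\om\cdot\nu/2$ and $\xi=\pm\sqrt{\Delta^{2}-|w|^{2}}$. We claim that for every $\la\in\RRR$ and $n\ge n_{0}$ there is $B_{n}$, homotopic to the identity, which takes the system to $S+F$ with
\begin{equation}
\sup|B_{n}|\le\Lambda_{n-1},\qquad |\nu|\le K_{n},\qquad
|w|e^{h_{n}|\nu|}\le\sum_{i<n}\sigma_{i}\le1,\qquad \|F\|_{h_{n}}\le\sigma_{n}^{6}. \label{eq:3.1}
\end{equation}
For $n=n_{0}$ and small $\eps$ this holds with $S=\la A$ and $\nu=0$. Assume it for $n$.

\subsection{Resonant steps}

Call the step \textit{resonant} if $|\om\cdot m-2\xi|<\sigma_{n}$ for some $0<|m|\le2K_{n}$. Then $\xi$ is real and $|\xi|\ge\al_{n}/4$. Changing the sign of $m$ if needed, we give $\xi$ the sign of $\Delta$. Put $z=iwe^{i\nu\cdot\theta}/(\Delta+\xi)$, so that $1-|z|^{2}=2\xi/(\Delta+\xi)$. By (\ref{eq:2.2}), $Z(z)$ takes $S$ to $\mat{a'}0$ with $a'=\xi+\om\cdot\nu/2$. Moreover
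\[
\|Z(z)^{\pm1}\|_{h_{n}}\le(1+1/|\xi|)^{3/2}\le C_{0}/(2\al_{n}^{2}),
\]
so the new perturbation has norm at most $\sigma_{n}^{5}$. We regard $\mat{a'}0$ as a normal form with vector $\nu'=\nu+m$. Then
\begin{equation}
|\nu'|\le3K_{n},\qquad |2a'-\om\cdot\nu'|<\sigma_{n}. \label{eq:3.2}
\end{equation}
Drop the primes. Whether or not the step is resonant, we now have $\|F\|_{h_{n}}\le\sigma_{n}^{5}$, and the three numbers $|\om\cdot m|$, $|\om\cdot m\pm2\xi|$ are at least $\sigma_{n}$ for $0<|m|\le K_{n}+|\nu|$.

\subsection{Elimination of the non-resonant terms}

Let $V_{m}$ be the space of traceless matrices whose diagonal, upper and lower entries are multiples of $e^{im\cdot\theta}$, $e^{i(m+\nu)\cdot\theta}$ and $e^{i(m-\nu)\cdot\theta}$, respectively. Let $\Pi$ be the projection on the sum of the $V_{m}$ with $0<|m|\le K_{n}+|\nu|$. The operator $\mathcal AY=\partial_{\om}Y-[S,Y]$ acts on $V_{m}$ as $\mu-X$, where $\mu=i\om\cdot m$ and $X={\rm ad}\,\mat\Delta{we^{i\nu\cdot\theta}}$. Since $X^{3}=-4\xi^{2}X$,
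\[
(\mu-X)^{-1}=\frac{\mu^{2}+4\xi^{2}+\mu X+X^{2}}{\mu(\mu^{2}+4\xi^{2})}.
\]
By (\ref{eq:3.1}), $\|X\|\le C(1+|\xi|)$ in the weighted norm. The three linear factors of the denominator have modulus at least $\sigma_{n}$, and two of them have modulus at least $c(|\mu|+|\xi|)$. Hence $\|\mathcal A^{-1}\Pi\|\le C\sigma_{n}^{-3}$, uniformly in $\la$.

If $G=\Pi G$ and $Y=\mathcal A^{-1}G$, then $e^{Y}$ takes $S+F$ to $S+F'$, where
\[
F'=e^{-Y}Fe^{Y}-\int_{0}^{1}e^{-sY}Ge^{sY}\,ds .
\]
The map $G\mapsto G+\Pi F'$ preserves $\mathfrak{su}(1,1)$-valued functions and is a contraction of a ball of radius $C\sigma_{n}^{5}$. At its fixed point $\Pi F'=0$, $\|Y\|_{h_{n}}\le C\sigma_{n}^{2}$ and $\|F'\|_{h_{n}}\le C\sigma_{n}^{5}$. We add the $V_{0}$-component of $F'$ to $S$. The rest has only modes of length greater than $K_{n}$, so its $h_{n+1}$-norm is at most $C\sigma_{n}^{5}\sigma_{n+1}^{6}$. This proves (\ref{eq:3.1}) for $n+1$.

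\subsection{The exceptional set}

If only finitely many steps are resonant, $\nu$ is eventually constant and $B_{n}$ converges in $\|\cdot\|_{h/2}$. The limit takes the system to a normal form, which $R(\nu\cdot\theta/2)$ makes constant.

If step $n$ is resonant for $\la$, then (\ref{eq:3.2}) and Lemma \ref{lem:2}, applied to $B_{n}Z(z)$, give
\[
|\varrho(\la)-\om\cdot\nu'/2|\le\sigma_{n},\qquad
\varrho(\la+s)\ge\om\cdot\nu'/2-\sigma_{n}+\Lambda_{n}^{-2}s\quad(s\ge0).
\]
So two such values of $\la$ with the same $\nu'$ differ by at most $2\sigma_{n}\Lambda_{n}^{2}=2e^{-K_{n}/n^{2}}$. For $\la$ in a bounded interval, $\om\cdot\nu'$ is bounded, which leaves $O(K_{n}^{d-1})$ vectors $\nu'$. Since $\sum K_{n}^{d-1}(K_{n}/n^{2})^{-s}<\infty$ for $s>d-1$, the set of $\la$ with infinitely many resonant steps is null for the gauge $|\log x|^{-s}$. Theorem \ref{thm:1} follows.\EP

\section{Beyond the Bryuno condition}\label{sec:4}

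In both parts of Theorem \ref{thm:3} we set $\eta=|\eps|^{\sigma}$, fix $\la\in I$ with $\varrho=\varrho(\la)$ in a suitable set $\RR$, and write the successive systems as $\mat{\varrho+a}w$. Initially $\|a\|_{h}+\|w\|_{h}\le C|\eps|$ for some $h>0$. By Lemma \ref{lem:2}, at every stage the mean of $a$ is at most $\sup|w|$ in modulus.

\subsection{Bounded solutions}\label{sec:4.1}

Let $\RR$ be defined by $|\om\cdot\nu-2\varrho|\ge\eta(1+|\nu|)^{-d-1}$ for all $\nu$. Its complement has measure $O(\eta)$. We construct $r_{0}=\eta$ and $r_{n+1}\le e^{-1/r_{n}}$ such that at stage $n$
\begin{equation}
\|a\|_{r}+\|w\|_{r}\le r^{Q},\qquad r=r_{n}, \label{eq:4.1}
\end{equation}
where $Q$ depends only on $p$ and $d$. This holds for $n=0$ if $\sigma<1/Q$.

Set $\delta_{0}=e^{-1/r}$ and $X_{i}=r^{-2}\log(1/\delta_{i})$. As long as $\al(X_{i})<\delta_{i}^{2}$, set $\delta_{i+1}=\al(X_{i})$. By hypothesis $X_{i}\le r^{-q}$ for $i\le d$, with $q=q(p,d)$. By Lemma \ref{lem:4} the process stops at some $i\le d$. We thus obtain $\delta\le e^{-1/r}$ and $X=r^{-2}\log(1/\delta)\le r^{-q}$ with $\al(X)\ge\delta^{2}$.

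Take $Q=(d+2)(q+3)+2$. Apply Lemma \ref{lem:1} with $\LL_{\varrho,N}$, $N=r^{-q-3}$ and $\Lambda=r^{2-Q}$. Then $\|z\|_{r}\le r$, and $\|w^{+}\|_{r/2}\le\exp(-r^{-q-1})$ by (\ref{eq:2.3}). Next remove the modes $0<|\nu|\le X$ of the diagonal by $R(u)$, with $\|u\|_{r/2}\le\delta^{-2}$, and set $r'=\delta^{3}$. As $u$ is real, $|\Im u|\le2r'X\delta^{-2}\le1$ for $|\Im\theta|\le2r'$. Hence $\|e^{-2iu}\|_{r'}\le Cr'^{-d}$. In the norm $\|\cdot\|_{r'}$, the new off-diagonal term is at most $Cr'^{-d}\exp(-r^{-q-1})$, and the diagonal modes $|\nu|>X$ contribute at most $e^{-rX/4}=\delta^{1/(4r)}$. Both are less than $r'^{Q}/4$. So (\ref{eq:4.1}) holds with $r_{n+1}=r'$.

The matrices $R(u)$ are unitary on the real torus, so the composed conjugations satisfy $\sup|B_{n}|\le1+C\eta$. Lemma \ref{lem:3} gives part (a).\EP

\subsection{Reducibility}

The function $\Gamma$ is non-decreasing, $\Gamma(ls)\le l\,\Gamma(s)$ for $l\ge1$, and $\Gamma(s)\le Cs^{1-1/d}$ by Dirichlet's theorem. Set $\sigma=1/(5d+5)$ and
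\[
K_{n}=2^{n},\qquad \ka_{n}=\eta/K_{n},\qquad G_{n}=\Gamma(1/\al(K_{n})),\qquad s_{n}=\ka_{n}^{-5d}/\al(K_{n}),
\]
\[
\Gamma_{n}=\Gamma(s_{n}),\qquad N_{n}=\ka_{n}s_{n}/\Gamma_{n}\ge c\ka_{n}^{-4},\qquad
e_{n}=\ka_{n}^{5d+4}/G_{n}\le\ka_{n}^{4}/\Gamma_{n}.
\]
Let $T_{n}$ realise the minimum defining $\Gamma_{n}$, and let $\RR$ be given by $\dist(2T_{n}\varrho,\ZZZ)\ge2\ka_{n}$ for all $n$. Its complement meets a bounded interval in measure $O(\eta)$. For $|\nu|\le N_{n}$ one has $\dist(T_{n}\om\cdot\nu,\ZZZ)\le N_{n}\Gamma_{n}/s_{n}=\ka_{n}$, and therefore $|\om\cdot\nu-2\varrho|\ge\ka_{n}/\Gamma_{n}$.

Define $h_{n+1}=h_{n}-K_{n}^{-1}(1+\log(4e_{n}/e_{n+1}))$ and $h_{n_{0}}=h$. The decrements do not depend on $\eps$ and are summable by (\ref{eq:1.4}). Fix $n_{0}$ so that all $h_{n}\ge h/2$. We claim that $\|a\|_{h_{n}}+\|w\|_{h_{n}}\le e_{n}$ at stage $n$. For small $\eps$ this holds at $n_{0}$.

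Assume it for $n$, and apply Lemma \ref{lem:1} with $\LL_{\varrho,N_{n}}$ and $\Lambda=\Gamma_{n}/\ka_{n}$. Then $\|z\|_{h_{n}}\le2\ka_{n}^{3}$. With width $h_{n}-1/K_{n}$, the new $w$ has norm at most $e^{-\ka_{n}N_{n}/3}$ and the new $a$ at most $2e_{n}$. Remove the modes $0<|\nu|\le K_{n}$ of $a$ by $R(u_{n})$. One has $\|u_{n}\|\le2e_{n}s_{n}\le2\ka_{n}^{3}N_{n}$. So the off-diagonal term becomes at most
\[
\exp\big(4\ka_{n}^{3}N_{n}-\ka_{n}N_{n}/3\big)\le\exp(-\ka_{n}^{-2})\le e_{n+1}/4 ,
\]
where we used $\log G_{n+1}\le CK_{n}$. The diagonal modes $|\nu|>K_{n}$ have $h_{n+1}$-norm at most $e_{n+1}/2$. This proves the claim.

At stage $n+1$ the non-constant part of $a$ has only modes $|\nu|>K_{n}$, and $\|w\|\le\exp(-K_{n}^{2})$. Hence $\|u_{n+1}\|_{h/4}\le Ce^{-hK_{n}/4}/\al(K_{n+1})$, which is summable by (\ref{eq:1.3}). So the conjugations converge in $\|\cdot\|_{h/4}$, and their limit takes the system to $\mat\varrho0$. On the real torus they are bounded by $1+C\eta$, and Lemma \ref{lem:3} gives part (b).\EP

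\begin{lemma}\label{lem:5}
Condition (\ref{eq:1.4}) holds for all Bryuno vectors, and for all $\om$ if $d=2$. For every $d\ge2$ some non-Bryuno vector satisfies (\ref{eq:1.3}) and (\ref{eq:1.4}).
\end{lemma}

\prova The first claim follows from $\Gamma(s)\le Cs$. If $d=2$ and $\al(K)=|\om\cdot\nu|$, the vector $(-\nu_{2},\nu_{1})$ lies within $C\al(K)$ of $\RRR\om$, so $\Gamma(1/\al(K))\le CK$.

For the last claim fix $\vartheta\in\RRR^{d-1}$ with $\dist(\vartheta\cdot m,\ZZZ)\ge c|m|^{-d}$ for $m\ne0$. Given $x_{j}\in q_{j}^{-1}\ZZZ^{d-1}$, let $K_{j}$ be the least length of a non-zero integer vector orthogonal to $(1,x_{j})$. Set $Q_{j}=\lceil e^{K_{j}/j}\rceil$ and $y_{j}=x_{j}+\vartheta/Q_{j}$. Then
\[
|\nu\cdot(1,y_{j})|\ge c\,(q_{j}Q_{j})^{-1}(q_{j}|\nu|)^{-d}\qquad(\nu\ne0).
\]
Choose $q_{j+1}$ very large, and let $x_{j+1}$ be a point of $q_{j+1}^{-1}\ZZZ^{d-1}$ nearest to $y_{j}$. Put $X_{j}=q_{j}^{1/(2d+2)}$ and $\om=(1,\lim x_{j})$. For $|\nu|\le X_{j+1}$ the displayed bound persists, up to a factor $2$, first for $(1,x_{j+1})$, whence $K_{j+1}>X_{j+1}$, and then for $\om$. Moreover $|\om-(1,x_{j})|\le C/Q_{j}$.

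Let $j$ be large and $X_{j}<K\le X_{j+1}$. Then $\al(K)\ge Q_{j}^{-1}K^{-C}$, and the choice $T=q_{j}$ gives $\Gamma(1/\al(K))\le K^{C}$. If also $K<K_{j}$, then $\al(K)\ge1/(2q_{j})$. Thus (\ref{eq:1.3}) and (\ref{eq:1.4}) hold. On the other hand $\al(K_{j})\le CK_{j}/Q_{j}$, so (\ref{eq:1.2}) contains a term at least $1/(4j)$ for each large $j$.\EP

\section{Construction of the frequency vector and of the perturbation}\label{sec:5}

The rest of the paper proves Theorem \ref{thm:2}.

\begin{lemma}\label{lem:6}
Let $K_{j}\to\infty$, with $K_{j}<K_{j+1}\le e^{K_{j}}$. If $\DD_{d}(\Psi)$ contains a non-Bryuno vector, then $\sum_{j}b(K_{j})=\infty$.
\end{lemma}

\prova For $\om\in\DD_{d}(\Psi)$ and large $x$ one has $\log(1/\al(x))\le2xb(x)$. Consider the terms of (\ref{eq:1.2}) with $K\le2^{n}\le\exp K^{1/3}$, for $K$ large. Those with $\log(1/\al(2^{n}))\le K^{1/2}$ contribute at most $2K^{-1/2}\le b(K)$. Split the others into consecutive blocks, starting a new block each time $\log(1/\al(2^{n}))$ has doubled. By Lemma \ref{lem:4} there are at most $d$ blocks, and each contributes at most $8b(K)$. Two such ranges cover $[K_{j},K_{j+1}]$. So, up to finitely many terms, (\ref{eq:1.2}) is at most $C\sum b(K_{j})$.\EP

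It suffices to construct $\om$ in $\DD_{3}(\Psi)$ and $f$ on $\TTT^{3}$. Indeed, for almost every choice of $d-3$ further components, the divisors which involve them are at least $c|\nu|^{-d-1}$. The extended vector then lies in $\DD_{d}(\Psi)$, and the equation (\ref{eq:1.1}) is unchanged.

\subsection{The frequency vector}

We construct primitive vectors $k_{j},p_{j}\in\ZZZ^{3}$ with $k_{j}\cdot p_{j}=0$, whose lengths $K_{j}=|k_{j}|$ and $T_{j}=|p_{j}|$ satisfy
\begin{equation}
\Psi(K_{j})^{1/100}\le T_{j}\le3\,\Psi(K_{j})^{1/100}. \label{eq:5.1}
\end{equation}
Start with $k_{1}=(n,1,0)$ and $p_{1}=(1,-n,n')$, for a large $n$ and a suitable $n'$. From now on we omit the index $j$, which we call the \textit{level}, and a prime refers to level $j+1$. Set
\[
v=p/T,\qquad H=e^{\sqrt K},\qquad D=HT,\qquad M=\lceil H^{2}T\rceil .
\]
Since $K(\log K)^{-1/3}\le Kb(K)=o(K)$, for each fixed $n$ and large $K$ one has
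\begin{equation}
K^{n}\le H,\qquad H^{n}\le T,\qquad T^{n}\le e^{K}. \label{eq:5.2}
\end{equation}
We take $K_{1}$ so large that all the inequalities below which hold for large $K$ hold at every level. The symbol $o(1)$ refers to $K\to\infty$.

The lattice $p^{\perp}\cap\ZZZ^{3}$ has covolume $T$. Complete $k$ to a basis $k,\ell$ of it with $|\ell\cdot k|\le K^{2}/2$. The component of $\ell$ orthogonal to $k$ has length $T/K$. Define
\[
k'=Mk+\ell .
\]
Then $(M-\frac12)K\le K'\le(M+1)K$, so that $K'=T^{1+o(1)}\le e^{K}$, and $j\le\log K$. The sine of the angle between $k$ and $k'$ is $T/(KK')\le H^{-2}$.

Choose $m\in\ZZZ^{3}$ with $p\cdot m=1$ and $|m|\le T$. Then $k,k',m$ is a basis of $\ZZZ^{3}$. In the dual basis, $p$ is dual to $m$; let $p^{*}=\pm k'\times m$ be dual to $k$. One has $|p^{*}|\le T^{3}$, and the component of $p^{*}$ orthogonal to $p$ has length $K'/T$. With $F_{s}$ the Fibonacci numbers, define
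\[
p'=\big(\lceil T^{99}\rceil F_{s}+F_{s-1}\big)p+F_{s}p^{*},
\]
where $s$ is the least index with $|p'|\ge\Psi(K')^{1/100}$. This vector is primitive, is orthogonal to $k'$, and satisfies (\ref{eq:5.1}). Moreover
\begin{equation}
\log T'\ge K'K^{-1/3}/100\ge T. \label{eq:5.3}
\end{equation}

\begin{lemma}\label{lem:7}
The limit $\om=\lim v_{j}$ exists and belongs to $\DD_{3}(\Psi)$. At each level
\begin{equation}
|\om-v|\le3KH^{2}T^{-100},\qquad \delta:=\om\cdot k=(1+o(1))\,T^{-100}, \label{eq:5.4}
\end{equation}
\begin{equation}
|\om\cdot\nu|\ge T^{-102}/|\nu|\qquad\text{for }\nu\notin\ZZZ k',\quad|\nu|\le T'^{1/2}. \label{eq:5.5}
\end{equation}
\end{lemma}

\prova One has $T'=(1+o(1))F_{s}T^{100}$. Hence $v'\cdot k=F_{s}/T'=(1+o(1))T^{-100}$ and $|v'-v|=(1+o(1))K'T^{-101}$. Summing over the levels gives (\ref{eq:5.4}).

Let $\nu$ be as in (\ref{eq:5.5}), and put $Y=p\cdot\nu$. Then $p'\cdot\nu=F_{s}(X+YF_{s-1}/F_{s})$ for an integer $X$, with $(X,Y)\ne(0,0)$ and $|Y|\le T|\nu|<F_{s}$. The partial quotients of $F_{s-1}/F_{s}$ are at most $2$, so $|p'\cdot\nu|\ge F_{s}/(4T|\nu|)$. Dividing by $T'$ and using (\ref{eq:5.4}) at level $j+1$ gives (\ref{eq:5.5}).

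In particular the components of $\om$ are rationally independent. If $T^{1/2}<|\nu|\le T'^{1/2}$, then either $|\om\cdot\nu|\ge|\nu|^{-205}$, or $\nu\in\ZZZ k'$ and $|\om\cdot\nu|\ge\delta'\ge c/\Psi(K')\ge c/\Psi(|\nu|)$.\EP

\subsection{The perturbation}

Let $P_{j}$ be independent random $\mathfrak{su}(1,1)$-valued trigonometric polynomials with modes $|\nu|\le D_{j}$, each uniformly distributed in the $L^{2}$-ball of radius $e^{-K_{j}D_{j}}$. Set
\[
E_{j}=\mat{2e^{-2jK_{j}}\cos(k_{j}\cdot\theta)}{0},\qquad
f=\sum_{j\ge1}(E_{j}+P_{j}),\qquad f_{j}=\sum_{i\le j}E_{i}+\sum_{i<j}P_{i}.
\]
Every realisation of $f$ is entire. We take $\eps=\eps_{J}=\exp(-K_{J-1}^{2})$, for $J$ large. The term $E_{J}$ will start the loss of analyticity, and $P_{j}$ will pass it on from $k_{j}$ to $k_{j+1}$.

\section{Loss of analyticity}\label{sec:6}

At level $j$ put $\phi=k\cdot\theta$ and $r=K^{-200}$. Let $\|\cdot\|_{h,r}$ be the norm with weight
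\[
h\,|\nu\cdot k|/K^{2}+r\,|\nu^{\perp}|,
\]
where $\nu^{\perp}$ is the component of $\nu$ orthogonal to $k$. For a function $g=\sum g_{m}e^{im\phi}$ this norm equals $|g|_{h}:=\sum|g_{m}|e^{h|m|}$.

We say that \textit{level $j\ge J$ is reached} if a product $B$ of factors $Z(z)$ and $R(u)$, depending only on $\la$, $J$ and $f_{j}$, takes $\la A+\eps f_{j}$ to $\mat{\g+a}w$, where $\g=\rho+g(\phi)$ with $\rho\in\RRR$, and the following hold for some $h\in[r,2jK]$.
\begin{itemize}
\item[(S1)] $g$ is a real trigonometric polynomial with zero mean and degree at most $K^{200}$, and
\[
|g|_{h}\le1,\qquad |g_{1}|e^{h}\ge T^{-1/10}.
\]
\item[(S2)] $\|a\|_{h,r}+\|w\|_{h,r}\le e^{-K^{2}}$.
\item[(S3)] $\|B\|_{h,r}\le\exp K^{200}$. For each $i$ with $J-1\le i<j$, the product contains at most two factors $Z(z)$ with $\sup|z|\le e^{-K_{i}}$ and one factor $R(u)$ with $\sup|u|\le T_{i}^{101}$, and it has no other factors.
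\end{itemize}
The lower bound in (S1) expresses that the width $h$ is essentially the true one. By (S3), $\sup|B|\le2$. We say that $\rho$ is \textit{non-resonant at level $j$} if
\begin{equation}
|\rho|\le K,\qquad \dist(2T\rho,\ZZZ)\ge1/K,\qquad
|\om\cdot\nu-2\rho|\ge T^{-700}\quad\text{for }|\nu|\le T^{200}. \label{eq:6.1}
\end{equation}

\begin{lemma}\label{lem:8}
If $\la$ is non-resonant at level $J-1$, then level $J$ is reached.
\end{lemma}

\prova Unprimed symbols refer to level $J-1$. One has $\|E_{J}\|_{2J}=2$ and $\|P_{J-1}\|_{2J}\le1$, and the other terms of $f_{J}$ have degree at most $K$. So $\|\eps f_{J}\|_{2J}\le\eps e^{3JK}\le\eps^{0.9}$. Apply Lemma \ref{lem:1} with $\LL_{\la,T^{200}}$ and $\Lambda=T^{700}$. With width $2J-1/K'$, the new off-diagonal term has norm at most $e^{-T^{190}}$, and the diagonal changes by $O(T^{700}\eps^{1.8})=o(\eps)$.

Remove the diagonal modes $\nu\notin\ZZZ k'$, $|\nu|\le T^{200}$, by $R(u)$. By (\ref{eq:5.5}), $\|u\|\le2T^{302}\eps^{0.9}\le1$. The modes $|\nu|>T^{200}$ have norm at most $e^{-T^{190}}$ with width $2J-2/K'$. The remaining modes form $\g'$, and $E_{J}$ gives $|g_{1}'|\ge\eps e^{-2JK'}/2$. By (\ref{eq:5.3}), (S1)--(S3) hold with $h'=2JK'-3$.\EP

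For the rest of this section, assume that level $j$ is reached and that $\rho$ satisfies (\ref{eq:6.1}).

\subsection{The nearest complex resonance}

Since $v\cdot\ZZZ^{3}=T^{-1}\ZZZ$, the resonances of the periodic vector $v$ with $\g$ form the set
\[
\mathcal Z=\{\phi\in\CCC:2\g(\phi)\in T^{-1}\ZZZ\}.
\]
Let $\tau$ be the distance of $\mathcal Z$ from the real axis.

\begin{lemma}\label{lem:9}
{\rm(i)} One has $e^{\tau}\le10\max\{1,1/(T|g_{1}|)\}$. If $h\le\frac12\log T$ then $\tau=0$, and otherwise $\tau\le h-\frac13\log T$.

\noindent{\rm(ii)} If $|\Im\phi|\le\tau-1/M$, then $\dist(2\g(\phi),T^{-1}\ZZZ)\ge T^{-4}$.

\noindent{\rm(iii)} There is $\phi_{0}\in\mathcal Z$ with $|\Im\phi_{0}|=\tau$ such that, with $\xi=2\g(\phi_{0})$, one has $\max|2\g-\xi|\ge T^{-4}$ on every segment of length $1/M$ of the horizontal line through $\phi_{0}$.
\end{lemma}

\prova Suppose first that $h\le\frac12\log T$. Then $|g_{1}|\ge T^{-0.6}$, so $2\g(\RRR)$ contains at least $T^{0.4}$ points $\xi$ of $T^{-1}\ZZZ$, and $\tau=0$. If the bound in (iii) fails for $\xi$, the mean value theorem gives a real point where $|2\g-\xi|<T^{-4}$ and $|2\partial_{\phi}\g|\le T^{-2}$. The set $\{|2\partial_{\phi}\g|\le T^{-2}\}\subset\TTT$ has at most $4K^{200}$ components. On each of them $2\g$ varies by at most $2\pi T^{-2}$, so each accounts for at most one $\xi$. Hence (iii) holds for some $\xi$.

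Now let $h>\frac12\log T$. For $|\Im\phi|\le h-\frac14\log T$ the harmonics $|m|\ge2$ of $g$ contribute at most $e^{-2(h-|\Im\phi|)}$. By (S1) this gives
\begin{equation}
g(\phi)=g_{1}e^{i\phi}+\bar g_{1}e^{-i\phi}+o(1)\,|g_{1}|e^{|\Im\phi|}. \label{eq:6.2}
\end{equation}
Define $s$ by $e^{s}=10\max\{1,1/(T|g_{1}|)\}$. By (S1), $s\le h-\frac13\log T$. Let $\xi\in T^{-1}\ZZZ$ be nearest to $2\rho$. On each of the lines $\Im\phi=\pm s$ one exponential in (\ref{eq:6.2}) dominates $2\g-\xi$, and the winding numbers are $\mp1$. So $2\g-\xi$ vanishes between the lines. This proves (i).

Take any $\xi\in T^{-1}\ZZZ$ and any $\phi_{*}$ with $|\Im\phi_{*}|\le\tau$. Put $\mu=|2\rho-\xi|+|g_{1}|e^{|\Im\phi_{*}|}$, which is at least $1/(KT)$. By (\ref{eq:6.2}), for $|\psi|\le1$,
\[
2\g(\phi_{*}+\psi)-\xi=c_{0}+c_{+}e^{i\psi}+c_{-}e^{-i\psi}+o(\mu),
\]
with $|c_{0}|+|c_{+}|+|c_{-}|$ comparable to $\mu$. So this function is $O(\mu)$, and one of its first three Taylor coefficients is at least $c\mu$ in modulus. Consequently
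\[
2\g(\phi_{*}+\psi/M)-\xi=\tilde\mu\,(W(\psi)+o(1)),\qquad|\psi|\le1,
\]
where $\tilde\mu\ge c\mu/M^{2}\ge T^{-3-o(1)}$, and $W$ is a polynomial of degree at most $2$ whose largest coefficient has modulus $1$. Since $\max_{[0,1]}|W|\ge c$, we get (iii). If $|\Im\phi_{*}|\le\tau-1/M$, the left-hand side has no zero in $|\psi|<1$. Hurwitz's theorem then gives $|W(0)|\ge c$, which is (ii).\EP

Let $u_{0}(\phi)$ be the zero-mean primitive of $g/\delta$, so that $\partial_{\om}u_{0}=g$. It is real, and $|\Im u_{0}|\le1$ for $|\Im\phi|\le\delta$. Hence
\begin{equation}
|e^{\pm2iu_{0}}|_{\delta/2}\le C/\delta\le T^{101}. \label{eq:6.3}
\end{equation}
Set $h_{1}=\tau-2/M$ if $\tau\ge3/M$, and $h_{1}=\delta/2$ otherwise. Set also $h_{2}=h_{1}-\frac12\min\{h_{1},1\}$. In both cases $\tau-3/M\le h_{1}\le h-r/2$ and $h_{2}\ge\delta/4$.

\begin{lemma}\label{lem:10}
There is an operator $\LL$, depending only on $\g$, such that for all $\nu$
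\[
\LL^{-1}e^{i\nu\cdot\theta}=e^{i\nu\cdot\theta}\zeta^{\nu}(\phi),\qquad|\zeta^{\nu}|_{h_{1}}\le T^{1000},
\]
and $\EE=\LL-\partial_{\om}+2i\g$ satisfies $\|\EE z\|_{h_{2},r/2}\le e^{-T^{40}}\|z\|_{h_{1},r}$.
\end{lemma}

\prova If $\tau\ge3/M$, take
\[
\LL=v\cdot\partial_{\theta}-2i\g+(\om-v)\cdot\partial_{\theta}\,\Pi_{T^{50}} .
\]
As $v\cdot k=0$, on functions $e^{i\nu\cdot\theta}\zeta(\phi)$ the first two terms act as multiplication by $i(v\cdot\nu-2\g)$. By Lemma \ref{lem:9}(ii), $|(v\cdot\nu-2\g)^{-1}|_{h_{1}}\le3MT^{4}\le T^{6}$. The third term is a Fourier multiplier bounded by $T^{-49}$, so a Neumann series gives the bound on $\zeta^{\nu}$. Here $\EE=(v-\om)\cdot\partial_{\theta}(1-\Pi_{T^{50}})$, and the two weights in the statement differ by at least $T^{-2}|\nu|$. This gives the bound on $\EE$.

If $\tau<3/M$, take $\LL=e^{2iu_{0}}\LL_{\rho,T^{200}}\,e^{-2iu_{0}}$. The bound on $\zeta^{\nu}$ follows from (\ref{eq:6.1}) and (\ref{eq:6.3}). One has $\partial_{\om}-2i\g=e^{2iu_{0}}(\partial_{\om}-2i\rho)e^{-2iu_{0}}$, and the two weights differ by at least $T^{-101}|\nu|$. So (\ref{eq:2.3}) and (\ref{eq:6.3}) give the bound on $\EE$.\EP

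In particular $\|\LL^{-1}\|\le T^{1000}$ in each of the norms $\|\cdot\|_{h_{1},r}$ and $\|\cdot\|_{h_{1},0}$.

\subsection{Transfer to the next resonance}

The next lemma shows that the point $\phi_{0}$ acts like a pole.

\begin{lemma}\label{lem:11}
There is a trigonometric polynomial $q$, with modes $|\nu|\le T$ and $\|q\|_{h_{1},0}\le e^{K^{3/2}}$, such that for one choice of the sign
\[
\big|(\bar q\,\LL^{-1}q)_{\pm k'}\big|\ge e^{-M\tau-K^{3/2}}.
\]
\end{lemma}

\prova Let $\phi_{0}$ and $\xi$ be as in Lemma \ref{lem:9}(iii); note that $|\xi|\le2K+2$. Choose $\nu_{1}\in\ZZZ^{3}$ with $v\cdot\nu_{1}=\xi$. Subtracting multiples of $\ell$ and $k$, we arrange $|\nu_{1}\cdot k|\le K^{2}/2$ and $|\nu_{1}|\le T/2$. By Lemma \ref{lem:10}, the function $\zeta=\zeta^{\nu_{1}}$ satisfies
\begin{equation}
\delta\,\partial_{\phi}\zeta+i(\om\cdot\nu_{1}-2\g)\zeta=1+\chi,\qquad|\chi|_{0}\le e^{-T^{39}}. \label{eq:6.4}
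\end{equation}
Put $L=K^{200}$ if $h\le\frac12\log T$, and $L=10^{4}$ otherwise. With $h_{*}=\max\{\tau,h_{1}\}$, Lemma \ref{lem:9}(i) and (S1) give in both cases
\begin{equation}
\sum_{|l|>L}|g_{l}|e^{|l|h_{*}}\le T^{-2000},\qquad(L+1)h_{*}\le K^{3/2}/2. \label{eq:6.5}
\end{equation}
We claim that
\begin{equation}
|\zeta_{m}|\ge T^{-1}e^{-|m|\tau}\quad\text{for some $m$ with }\big||m|-M\big|\le L. \label{eq:6.6}
\end{equation}

Suppose not. Let $\Pi$ be the projection on the harmonics $|m|\le M$, and put $\tilde\zeta=\Pi\zeta$. The difference $\Pi(g\zeta)-g\tilde\zeta$ consists of the terms $\pm g_{l}\zeta_{m}e^{i(l+m)\phi}$ for which exactly one of $|m|$ and $|l+m|$ exceeds $M$. We estimate them on the line $\Im\phi=\Im\phi_{0}$. If $|l|\le L$, then $||m|-M|\le L$, and these terms add up to $O(L/T)$. For $|l|>L$ we use $\tau\le h_{1}+3/M$, which gives
\[
e^{|l+m|\tau}\le e^{3}e^{|l|h_{*}}e^{|m|h_{1}}
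\]
whenever $|m|\le M$ or $|l+m|\le M$. By (\ref{eq:6.5}) and Lemma \ref{lem:10} these terms add up to $O(T^{-1000})$. Also $|\Pi\chi|\le e^{M\tau}|\chi|_{0}=o(1)$ on the line.

Let $X$ be the maximum of $|\tilde\zeta|$ on the line. Bernstein's inequality gives $|\partial_{\phi}\tilde\zeta|\le MX$ there. By (\ref{eq:5.4}), $\delta M\le T^{-98}$ and $|\om\cdot\nu_{1}-\xi|\le T^{-98}$. Applying $\Pi$ to (\ref{eq:6.4}) we therefore get, on the line,
\[
\big|i(\xi-2\g)\tilde\zeta-1\big|\le\tfrac12+2T^{-98}X .
\]
At $\phi_{0}$ this yields $X\ge T^{98}/4$. On the segment of length $1/M$ centred at a maximum point one has $|\tilde\zeta|\ge X/2$, and hence $|\xi-2\g|\le16T^{-98}$. This contradicts Lemma \ref{lem:9}(iii), so (\ref{eq:6.6}) holds.

Let $\pm$ be the sign of $m$, and put
\[
\nu_{2}=\nu_{1}+mk\mp k'=\nu_{1}+(m\mp M)k\mp\ell .
\]
Then $|\nu_{2}|\le T$ and $|\nu_{2}\cdot k|\le(L+1)K^{2}$, and the coefficient of $e^{-i\nu_{2}\cdot\theta}\LL^{-1}e^{i\nu_{1}\cdot\theta}$ at $\pm k'$ is $\zeta_{m}$. For $q=e^{i\nu_{1}\cdot\theta}+\iota e^{i\nu_{2}\cdot\theta}$, the average of $\iota\,(\bar q\LL^{-1}q)_{\pm k'}$ over the fourth roots of unity $\iota$ equals $\zeta_{m}$. By (\ref{eq:6.5}) and (\ref{eq:6.6}), one of these four polynomials has the required properties.\EP

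We now pass from $f_{j}$ to $f_{j+1}=f_{j}+P_{j}+E_{j+1}$. The weight of $\|\cdot\|_{h,r}$ is at most $(2j+1)|\nu|$, so $\|P_{j}+E_{j+1}\|_{h,r}\le3e^{-D}$. By (S2) and (S3), $B$ takes $\la A+\eps f_{j+1}$ to $\mat{\g+\tilde a}{\tilde w}$ with
\begin{equation}
\|\tilde a\|_{h,r}+\|\tilde w\|_{h,r}\le2e^{-K^{2}}. \label{eq:6.7}
\end{equation}
Hence Lemma \ref{lem:1} applies, with the operator of Lemma \ref{lem:10} and $\Lambda=T^{1000}$. By uniqueness, the norms $\|\cdot\|_{h_{1},r}$ and $\|\cdot\|_{h_{1},0}$ give the same solution.

\begin{lemma}\label{lem:12}
For $P_{j}$ outside a set of probability at most $e^{-T}$ one has
\begin{equation}
\big|\Phi(\tilde a,\tilde w)_{k'}\big|\ge2e^{-M\tau-M}. \label{eq:6.8}
\end{equation}
\end{lemma}

\prova Since $\Phi$ is real, we may work with the coefficient at $\pm k'$, with the sign given by Lemma \ref{lem:11}. Call a quantity \textit{negligible} if it is $o(e^{-M\tau-K^{3/2}})$. If $\|F\|_{h_{1},0}\le e^{-K^{2}/2}$, then
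\[
|F_{\pm k'}|\le e^{-K^{2}/2}e^{-h_{1}(M-1/2)}\le e^{-K^{2}/2+h+3}\,e^{-M\tau}
\]
is negligible.

Let $q$ be as in Lemma \ref{lem:11}, and set $\Upsilon=\Pi_{D}(B\mat0qB^{-1})$. This polynomial lies in the space from which $P_{j}$ is drawn, does not depend on $P_{j}$, and has $L^{2}$-norm $O(1)$. The weights of $\|\cdot\|_{h,r}$ and $\|\cdot\|_{h_{1},0}$ differ by at least $r|\nu|/(2K)$. Therefore
\[
\|B^{-1}\Upsilon B-\mat0q\|_{h_{1},0}\le2\exp\big(4K^{200}+(2j+1)T-rD/(2K)\big)\le e^{-T}.
\]
Let $P_{j}=P+s\Upsilon$ move along a chord of the ball, and let $\varphi(s)=\Phi(\tilde a,\tilde w)_{\pm k'}$. Put $z=\LL^{-1}q$. By Lemma \ref{lem:1}, (\ref{eq:6.7}) and the bound on $\|q\|_{h_{1},0}$, the function $\eps^{-2}\,d^{2}\varphi/ds^{2}$ differs from the constant $2(\Im(q\bar z))_{\pm k'}$ by a negligible amount on the whole chord.

Now $\Im(q\bar z)=i\bar qz-i\Re(q\bar z)$. From $q=\partial_{\om}z-2i\g z+\EE z$ we get
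\[
\Re(q\bar z)=\tfrac12\partial_{\om}|z|^{2}+\Re(\bar z\,\EE z).
\]
The coefficient of the first term at $\pm k'$ is negligible, because it contains the factor $\om\cdot k'\le e^{-T}$. The second term is at most $e^{-T^{39}}$ on the torus, which is negligible too. By Lemma \ref{lem:11}, there is thus a constant $c_{*}$ such that
\[
|d^{2}\varphi/ds^{2}-c_{*}|\le|c_{*}|/2,\qquad|c_{*}|\ge\eps^{2}e^{-M\tau-K^{3/2}} .
\]

The real function $\Re(\bar c_{*}\varphi)/|c_{*}|$ has second derivative at least $|c_{*}|/2$. Since $\eps\ge e^{-K}$, the set of $s$ where $|\varphi|\le2e^{-M\tau-M}$ has length at most
\[
C\big(e^{-M\tau-M}/|c_{*}|\big)^{1/2}\le e^{-M/3}.
\]
The ball has radius $e^{-KD}$ and dimension $O(D^{3})$. By Fubini's theorem, (\ref{eq:6.8}) fails with probability at most $CD^{3/2}e^{KD-M/3}$. This is less than $e^{-T}$, because $M\ge HD$.\EP

\subsection{The inductive step}

\begin{lemma}\label{lem:13}
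If (\ref{eq:6.8}) holds, level $j+1$ is reached, and either
\[
h'=r'\qquad\text{or}\qquad h'/K'\le h/K-b(K)/200 .
\]
If $h=r$, then $h'=r'$.
\end{lemma}

\prova Lemmas \ref{lem:1} and \ref{lem:10} give a factor $Z(z)$ which takes $\mat{\g+\tilde a}{\tilde w}$ to $\mat{\g+a_{1}}{w_{1}}$, with
\[
\|a_{1}\|_{h_{2},r/2}\le3e^{-K^{2}},\qquad\|w_{1}\|_{h_{2},r/2}\le e^{-T^{39}},\qquad
|(a_{1})_{k'}|\ge\tfrac32e^{-M\tau-M}.
\]
Define $h_{3}\in\RRR$ by $|g_{1}|e^{h_{3}}=1/(H^{4}T)$. By (S1) and Lemma \ref{lem:9}(i),
\begin{equation}
h_{3}\le h-0.9\log T,\qquad\tau\le\max\{h_{3},2\}+4\sqrt K+3 . \label{eq:6.9}
\end{equation}

\textit{Case $h_{3}\ge2$.} By (S1) and (\ref{eq:6.9}),
\[
|g|_{h_{3}+1}\le2|g_{1}|e^{h_{3}+1}+e^{-2(h-h_{3}-1)}\le7/(H^{4}T).
\]
With (\ref{eq:6.1}) this gives $\tau\ge h_{3}+1$, hence $h_{2}\ge h_{3}$. Let $N=T^{99}/(6K^{2}H^{2})$. By (\ref{eq:5.4}) and (\ref{eq:6.1}), $|\om\cdot\nu-2\rho|\ge1/(2KT)$ for $|\nu|\le N$. We apply Lemma \ref{lem:1} once more, in the norm $\|\cdot\|_{h_{3},r/2}$, with $\LL_{\rho,N}$ and $\Lambda=2KT$, treating $g+a_{1}$ as the diagonal perturbation. We then pass to the norm $\|\cdot\|_{h_{3}-1/4,\,r/4}$. The diagonal changes by at most $e^{-T^{39}}$, and by (\ref{eq:2.3}) the off-diagonal term becomes at most $\exp(-T^{99}/H^{3})$. In the same norm $\|u_{0}\|\le8T^{99}/H^{4}$. We set $h'=(h_{3}-1)K'/K$.

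\textit{Case $h_{3}<2$.} We make no further use of Lemma \ref{lem:1}. We pass to the norm $\|\cdot\|_{\delta/4,\,r/2}$, in which (\ref{eq:6.3}) applies, and we set $h'=r'$.

In both cases we now remove the diagonal modes $\nu\notin\ZZZ k'$, $|\nu|\le T^{200}$, by $R(u)$. Here $u=u_{0}+u_{1}$, and $\|u_{1}\|\le4T^{302}e^{-K^{2}}\le1$ by (\ref{eq:5.5}). Multiplication by $e^{-2iu}$ leaves an off-diagonal term of norm at most
\[
\exp\big(2+16T^{99}/H^{4}-T^{99}/H^{3}\big)\qquad\text{or}\qquad e^{2}T^{101}e^{-T^{39}},
\]
respectively. Both are less than $e^{-T^{38}}$. The diagonal modes in $\ZZZ k'$ with $|\nu|\le T^{200}$ define $\g'=\rho'+g'$, and the modes $|\nu|>T^{200}$ define $a'$.

The weight of the norm $\|\cdot\|_{h',r'}$ at level $j+1$ is smaller than the current weight by at least $T^{-101}|\nu|$. In the second case this follows from $r'\le T^{-200}$. In the first case, the bound on the angle between $k$ and $k'$ gives
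\[
h'\frac{|\nu\cdot k'|}{K'^{2}}\le(h_{3}-1)\frac{|\nu\cdot k|}{K^{2}}+\frac{2j}{H^{2}}|\nu^{\perp}|,
\]
and $2j/H^{2}\le r/8$. Hence $\|a'\|_{h',r'}\le e^{-T^{99}}$. As $T\le K'\le T^{3/2}$, we obtain (S2), (S3) and the upper bounds in (S1) at level $j+1$.

For the lower bound, $|g_{1}'|\ge e^{-M\tau-M}$, and in the first case $h'\ge(h_{3}-1)(M-\frac12)$. So in both cases (\ref{eq:6.9}) and (\ref{eq:5.3}) give
\[
|g_{1}'|e^{h'}\ge e^{-5M\sqrt K}\ge e^{-6K'/\sqrt K}\ge T'^{-1/10}.
\]
In the first case $h'/K'\le h/K-0.9K^{-1}\log T\le h/K-b(K)/200$, by (\ref{eq:6.9}) and (\ref{eq:5.1}). Finally, if $h=r$ then $h_{3}<0$, so the second case occurs.\EP

\section{Non-reducibility on a large measure set}\label{sec:7}

Fix $J$ and $\la$. Starting from Lemma \ref{lem:8}, apply Lemma \ref{lem:13} as long as (\ref{eq:6.1}) and (\ref{eq:6.8}) hold. All the objects so constructed depend measurably on $\la$ and $f$. Call $\la$ \textit{exceptional} for $(J,f)$ if the procedure stops because (\ref{eq:6.8}) fails.

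The data at level $j$ do not depend on $P_{j}$. So by Lemma \ref{lem:12} a given $\la$ is exceptional with probability at most $\sum_{j\ge J}e^{-T_{j}}\le2e^{-T_{J}}$. Let $m_{J}(f)$ be the measure of the exceptional $\la\in[-J,J]$. By Fubini's theorem $\sum_{J}m_{J}(f)$ has finite expectation. We fix a realisation $f$ for which $m_{J}(f)\to0$.

Let $\RR_{J}$ be the set of numbers which satisfy (\ref{eq:6.1}), strengthened by a factor $2$, at all levels $j\ge J-1$. The complement of $\RR_{J}$ meets a fixed bounded interval in measure $O\big(\sum_{j\ge J-1}(K_{j}^{-1}+T_{j}^{-100})\big)$, which tends to $0$. The vector $\om$ satisfies the hypothesis of Theorem \ref{thm:3}(a). We apply Lemma \ref{lem:3} to $\RR\cap\RR_{J}$, with $\RR$ as in Section \ref{sec:4.1}. It shows that, for all $\la\in I$ outside a set whose measure tends to $0$ as $J\to\infty$, the solutions are bounded, $\varrho(\la)\in\RR_{J}$, and $\la$ is not exceptional. The next lemma therefore completes the proof of Theorem \ref{thm:2}.

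\begin{lemma}\label{lem:14}
For such $\la$ no non-zero solution of (\ref{eq:1.1}) is almost periodic, and the system is not reducible by any continuous $B$.
\end{lemma}

\prova Since $|\varrho(\la)-\la|\le C\eps_{J}$, the number $\la$ is non-resonant at level $J-1$. If level $j$ is reached, then $\sup|f-f_{j}|\le e^{-T}$. So $B$ takes the full system to $\mat\g0$ plus a term bounded by $2e^{-K^{2}}$, and Lemma \ref{lem:2} gives $|\varrho(\la)-\rho|\le2e^{-K^{2}}$. Hence $\rho$ satisfies (\ref{eq:6.1}). It follows that all levels are reached.

By Lemma \ref{lem:6}, $\sum b(K_{j})=\infty$. As $h/K$ is positive, the second alternative in Lemma \ref{lem:13} cannot occur at every level. So $h=r$ at all sufficiently high levels, and there $|g_{1}|\ge T^{-1/10}/3$.

Let $(x,\bar x)$ be a non-zero solution, and let $(y,\bar y)$ be its transform at such a level. By (\ref{eq:2.1}), for $0\le t\le2\pi/\delta$,
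\[
\arg y(t)-\arg y(0)-\varrho t=u_{0}(\delta t)-u_{0}(0)+O(1).
\]
The oscillation of $u_{0}$ is at least $|g_{1}|/\delta\ge T^{99}$. By (S3), $\arg x-\arg y$ has oscillation $O(K^{101})$. Letting $j\to\infty$, we see that $\arg x(t)-\varrho t$ is unbounded.

The fundamental matrix is bounded and has determinant $1$, so $\inf|x|>0$. A theorem of Bohr (see \cite{JT}) states that the argument of an almost periodic function with $\inf|x|>0$ is the sum of a linear function and an almost periodic one. The linear part would have slope $\varrho$, and $\arg x(t)-\varrho t$ would be bounded. Hence $x$ is not almost periodic.

Finally, if a continuous $B$ reduced the system, the resulting constant system would have bounded solutions. All solutions of (\ref{eq:1.1}) would then be quasi-periodic, which we have just excluded.\EP

\end{document}
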